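# Rainbow matchings of size δ in properly edge-coloured graphs on (2+o(1))δ vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang asked how many vertices force a properly edge-coloured graph of minimum degree $\delta$ to contain a rainbow matching of size $\delta$. At least $2\delta$ are needed, and the best previous upper bound was $7\delta/2+2$. We prove that $2\delta+O(\sqrt{\delta}\,\log^{3/2}\delta)$ vertices suffice, which solves the problem asymptotically. We also show that the threshold for the colour-degree version of the problem is at least $3\delta-1$, so the two versions have different asymptotics.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. A matching in an edge-coloured graph is *rainbow* if its edges have distinct colours. Let $f(\delta)$ be the least integer such that every properly edge-coloured graph with minimum degree at least $\delta$ and at least $f(\delta)$ vertices has a rainbow matching of size $\delta$.

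### Previous results

Wang [15] asked whether $f(\delta)$ exists. The following upper bounds have been proved.

| Upper bound on $f(\delta)$ | Source |
|---|---|
| $13\delta/2$ | Diemunsch, Ferrara, Moffatt, Pfender and Wenger [3] |
| $(9\delta-5)/2$ | Lo [10] |
| $98\delta/23$ | Diemunsch, Ferrara, Lo, Moffatt, Pfender and Wenger [4] |
| $4\delta-3$ | Gyárfás and Sárközy [7] |
| $4\delta-4$, for $\delta\ge4$ | Lo and Tan [12] |
| $7\delta/2+2$ | Lo [11] |

To our knowledge, the last of these is the best previous bound for large $\delta$. For bipartite graphs, Lo [11] showed that $(3+\varepsilon)\delta+\varepsilon^{-2}$ vertices suffice, for $0<\varepsilon\le 1/2$. The results of [11, 12] hold for arbitrary colourings in which every vertex sees at least $\delta$ colours. Gyárfás and Sárközy [7] also showed that, for proper colourings, $2\delta$ vertices force a rainbow matching of the smaller size $\delta-2\delta^{2/3}$.

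In the other direction, $f(\delta)\ge2\delta$ for $\delta\ge 2$, since $K_{2\delta-1}$ has no matching of size $\delta$. Latin squares without transversals give $f(\delta)\ge 2\delta+1$ for even $\delta$.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for every integer $k\ge2$. If a properly edge-coloured graph has at least*
$$2k+C\sqrt{k}\,(\log k)^{3/2}$$
*vertices of degree at least $k$, then it has a rainbow matching of size $k$. In particular,*
$$f(\delta)=2\delta+O\big(\sqrt\delta\,\log^{3/2}\delta\big).$$

The coefficient $2$ is best possible, and nothing is assumed about the degrees of the other vertices. The proof gives $C=2\cdot10^7$. We have not optimised this constant, and the theorem improves on $7\delta/2+2$ only for large $\delta$.

Applying Theorem 1 with $k=\lfloor\delta-\frac C2\sqrt\delta\log^{3/2}\delta\rfloor$ also improves the error term of Gyárfás and Sárközy.

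**Corollary 2.** *Every properly edge-coloured graph with minimum degree $\delta\ge 2$ and at least $2\delta$ vertices has a rainbow matching of size $\delta-O(\sqrt\delta\log^{3/2}\delta)$.*

Theorem 1 is false in the more general setting of [11, 12]. There the threshold is at least $3k-1$, which improves the lower bound $2k+1$ (for even $k$) noted in [9]. The example is built on Drisko's construction [5].

**Proposition 3.** *For every $k\ge2$ there is an edge-coloured graph on $3k-2$ vertices in which every vertex sees at least $k$ colours, but which has no rainbow matching of size $k$.*

*Proof.* Take disjoint sets $A=\{a_i:i\in\mathbb Z_k\}$, $U_0$ and $U_1$, with $|U_0|=|U_1|=k-1$. Join each vertex of $U_j$ to each $a_i$ by an edge of colour $i+j\in\mathbb Z_k$. Make $A$ a clique, using distinct new colours. Every vertex then sees at least $k$ colours.

Every edge meets $A$, so a matching of size $k$ joins each $a_i$ to a vertex of some $U_{j_i}$. If it is rainbow, then $i\mapsto i+j_i$ permutes $\mathbb Z_k$, so $\sum_i j_i\equiv0\pmod k$. Hence the $j_i\in\{0,1\}$ are all equal. This is impossible, as $|U_0|=|U_1|=k-1$. ∎

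### Method

We view rainbow matchings as matchings in a linear triple system. The main difficulty is that no edge may be lost in rounding: the graph may have only $k$ colours, or a vertex cover of size $k$. The proof has three steps.

1. Every fractional cover of weight close to $k$ is close to being integral (Lemma 6).
2. By linear programming duality, there is then a fractional matching of size at least $k$, with small weights, in which each triple contains at most one nearly saturated point (Proposition 4).
3. A fractional matching of this kind can be rounded without loss (Theorem 5).

The third step uses the semi-random method of Rödl [14]. Approximate rounding of fractional matchings by this method is due to Kahn [8]. Our error term has the same form as that of Alon, Kim and Spencer [1] for regular linear triple systems. The principle that slack at the other points allows a distinguished set to be covered completely appears, for example, in work of Delcourt and Postle [2]. We prove the version we need in full. The only outside tools used are linear programming duality and Freedman's inequality.

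## 2. Reduction to two statements

A *triple system* is a family of 3-element subsets (*triples*) of a finite set of *points*. It is *linear* if any two triples share at most one point. A *matching* is a set of pairwise disjoint triples.

Given a properly edge-coloured graph, take its vertices and its colours as points, and take a triple $\{u,v,c\}$ for each edge $uv$ of colour $c$. This *associated triple system* is linear, because the graph is simple and the colouring is proper. Its matchings correspond to the rainbow matchings of the graph.

For nonnegative weights $x=(x_e)$ on the triples, write $|x|=\sum_e x_e$. The *load* of a point $z$ is $\ell(z)=\sum_{e\ni z}x_e$.

**Definition.** We call $x$ a *$(\mu,\eta)$-weighting* if $0\le x_e\le\mu$ for all $e$ and there is a set $B$ of points such that:

- every triple of positive weight contains at most one point of $B$;
- every point of $B$ has load exactly $1$;
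- every other point has load at most $1-\eta$.

**Proposition 4.** *Let $1\le r\le k$ be integers, and suppose a properly edge-coloured graph has at least $2k+r$ vertices of degree at least $k$. Then its associated triple system has a subsystem, on at most $9k^2$ points, with a $\left(\frac4k,\frac r{52k}\right)$-weighting $x$ satisfying $|x|\ge k$.*

**Theorem 5.** *Let $N\ge100$ and $\mu>0$, and suppose that $1280\sqrt\mu\,(\log N)^{3/2}\le\eta\le\frac12$. If a linear triple system on at most $N$ points has a $(\mu,\eta)$-weighting $x$, then it has a matching of size greater than $|x|-1$.*

*Proof of Theorem 1, assuming these two statements.* Put $C=2\cdot10^7$ and $r=\lceil10^6\sqrt k(\log k)^{3/2}\rceil$.

First suppose $r\le k$. Then $k\ge9$, so $9k^2\le k^3$. Apply Proposition 4, and then Theorem 5 with $N=k^3$, $\mu=4/k$ and $\eta=r/(52k)$. The lower bound on $\eta$ holds because $52\cdot1280\cdot2\cdot3^{3/2}<10^6$. We obtain a matching of size greater than $k-1$, as required.

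If $r>k$, then at least $18k$ vertices have degree at least $k$. We show by induction that this suffices for every $k\ge1$, using the reduction from [3]. The case $k=1$ is trivial.

Suppose some point $z$ lies in at least $3k-2$ triples. After deleting $z$ and its triples, at least $18k-1$ vertices have degree at least $k-1$. So there is a matching of size $k-1$ avoiding $z$. By linearity it meets at most $3k-3$ of the triples through $z$, and hence it can be extended.

Otherwise every point lies in at most $3k-3$ triples. A matching of size less than $k$ then meets at most $9(k-1)^2$ triples. There are at least $9k^2$ triples, so every maximal matching has size at least $k$. ∎

## 3. The fractional matching

In this section we prove Proposition 4. Fix a set $X$ of exactly $2k+r$ vertices of degree at least $k$. For each $v\in X$, fix a set $E_v$ of exactly $k$ triples containing $v$. Let $E=\bigcup_{v\in X}E_v$, and let $P$ be the set of points lying in these triples. Then $|E|\le3k^2$ and $|P|\le9k^2$. Each triple belongs to at most two of the sets $E_v$.

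For a function $w$ on $P$ and a set $A\subseteq P$, write $w(A)=\sum_{z\in A}w(z)$. Let $\|y\|$ denote the distance from a real number $y$ to the nearest integer.

**Lemma 6 (stability).** *Let $w:P\to[0,1]$. Put $s_e=\max\{0,1-w(e)\}$ for $e\in E$, and $S=\sum_{e\in E}s_e$. Then*
$$w(P)+\frac{3S}{k}\ \ge\ k+\frac{r}{13k}\sum_{z\in P}\|w(z)\|.$$

*Proof.* Put $t_e=\max\{0,w(e)-1\}$, so that $w(e)=1-s_e+t_e$. For $v\in X$, let $s(v)$ and $t(v)$ be the sums of $s_e$ and of $t_e$ over $e\in E_v$. Define
$$a(z)=\begin{cases}w(z)+s(z)/k,&z\in X,\\ w(z),&z\in P\setminus X,\end{cases}\qquad T=a(P)-k.$$
Since $\sum_{v\in X}s(v)\le2S$, we have
$$T\le w(P)+2S/k-k.\tag{1}$$

For $v\in X$, let $\Lambda_v$ be the set of points other than $v$ in the triples of $E_v$. By linearity, $\Lambda_v$ consists of $k$ vertices and $k$ colours, each lying in exactly one triple of $E_v$. Summing $w(e)=1-s_e+t_e$ over $E_v$ gives $w(\Lambda_v)=k-ka(v)+t(v)$. Since $a\ge w$, it follows that
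$$a(P\setminus\Lambda_v)+t(v)\le T+ka(v).\tag{2}$$

Choose $v_0\in X$ minimising $a$ on $X$. Put $\alpha=a(v_0)$ and $\Lambda=\Lambda_{v_0}$. Choose $U\subseteq X\setminus\Lambda$ with $|U|=k+r$. For $z\in P\setminus\Lambda$, put
$$d(z)=\begin{cases}a(z)-\alpha,&z\in U,\\ a(z),&z\notin U,\end{cases}$$
and let $D=d(P\setminus\Lambda)$. On $P\setminus\Lambda$ we have $d\ge0$ and $w\le\alpha+d$. Also $a(P\setminus\Lambda)=D+(k+r)\alpha$, so (2) at $v_0$ gives
$$D+r\alpha+t(v_0)\le T.\tag{3}$$
In particular, $T\ge0$.

For $v\in U$, let $m(v)$ be the total $w$-weight of the colours outside $\Lambda_v$. At least $k+r$ vertices of $X$ lie outside $\Lambda_v$, so $a(P\setminus\Lambda_v)\ge k\alpha+m(v)$. By (2), $m(v)\le T+kd(v)$. As $|U|\le2k$, this yields
$$\sum_{v\in U}m(v)\le2kT+kD.\tag{4}$$

We now bound $\sum_z\|w(z)\|$ in three parts.

*Colours in $\Lambda$.* Let $Q$ be the sum of $\|w(c)\|$ over the $k$ colours $c\in\Lambda$. Fix such a colour $c$. Since the colouring is proper, at most $k$ vertices are joined to a vertex of $\Lambda$ by an edge of colour $c$. Choose a set $U_c\subseteq U$ of $r$ vertices that are not so joined. For each of the $kr$ pairs $(c,v)$ with $v\in U_c$, one of two cases holds.

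- If $c\notin\Lambda_v$, then $\|w(c)\|\le w(c)$, and $w(c)$ is a term of $m(v)$.
- If $c\in\Lambda_v$, there is a triple $e=\{v,u,c\}\in E_v$, and $u\notin\Lambda$ by the choice of $U_c$. Hence
$$\|w(c)\|\le1-w(c)\le w(v)+w(u)+s_e\le2\alpha+d(v)+d(u)+s_e.$$

In the second case, a given vertex occurs at most once as $v$ and at most once as $u$ for each of the $k$ colours. A given triple occurs as $e$ at most twice in total. Summing over all pairs, and using (4) and then (3), we get
$$rQ\le(2kT+kD)+(2kr\alpha+2kD+2S)\le5kT+2S.\tag{5}$$

*Vertices in $\Lambda$.* For $e=\{v_0,u,c\}\in E_{v_0}$ we have $w(u)=1-w(c)-w(v_0)-s_e+t_e$. Therefore
$$\|w(u)\|\le\|w(c)\|+w(v_0)+s_e+t_e.$$
Summing over $E_{v_0}$, these vertices contribute at most $Q+k\alpha+t(v_0)$.

*Points outside $\Lambda$.* These contribute at most $a(P\setminus\Lambda)=D+(k+r)\alpha$.

Adding the three parts, and using (3), (5) and $r\le k$, we obtain
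$$\sum_{z\in P}\|w(z)\|\le2Q+2k\alpha+T\le\frac{13kT+4S}{r}\le\frac{13k}{r}\Big(T+\frac Sk\Big).$$
The lemma now follows from (1). ∎

*Proof of Proposition 4.* Put $\eta=r/(52k)$. Consider the following linear program in variables $(x_e)_{e\in E}$ and $(y_z)_{z\in P}$:
$$\text{maximise}\quad\sum_e x_e-\frac23\sum_z y_z\qquad\text{subject to}\quad \ell(z)\le1-2\eta+y_z\quad(z\in P),$$
over the box $0\le x_e\le3/k$, $0\le y_z\le2\eta$.

The program is feasible and bounded. Let $(x,y)$ be an optimal solution. By linear programming duality there are multipliers $w(z)\ge0$ with two properties. First, $\ell(z)=1-2\eta+y_z$ whenever $w(z)>0$. Second, $(x,y)$ maximises
$$\sum_e x_e\big(1-w(e)\big)+\sum_z y_z\big(w(z)-\tfrac23\big)$$
over the box. With $s_e=\max\{0,1-w(e)\}$ and $S=\sum_e s_e$, these properties give:

- **(a)** If $x_e>0$, then $w(e)\le1$. Moreover, $x_e(1-w(e))=3s_e/k$ for every $e$.
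- **(b)** If $w(z)>0$, then $\ell(z)\ge1-2\eta$. If $w(z)>2/3$, then $\ell(z)=1$.
- **(c)** If $\ell(z)>1-2\eta$, then $y_z>0$, and so $w(z)\ge2/3$.

By (b), a point with $w(z)>0$ lies in a triple with $x_e>0$. By (a), it has $w(z)\le1$. So Lemma 6 applies to $w$.

If $w(z)\le2/3$, then $w(z)\le2\|w(z)\|$. Thus (b) gives $w(z)\ell(z)\ge w(z)-4\eta\|w(z)\|$ for every $z$. Using (a), Lemma 6 and $4\eta=r/(13k)$, we get
$$|x|=\sum_z w(z)\ell(z)+\sum_e x_e\big(1-w(e)\big)\ge w(P)-4\eta\sum_z\|w(z)\|+\frac{3S}k\ge k.$$

All loads are at most $1$. By (a) and (c), each triple with $x_e>0$ contains at most one point of load greater than $1-2\eta$.

Let $B=\{z:\ell(z)>1-\eta\}$. For each $b\in B$, divide the weights of the triples through $b$ by $\ell(b)$. No weight decreases, all weights are now at most $3/((1-\eta)k)\le4/k$, and the points of $B$ now have load $1$.

Finally, consider a point $z\notin B$. If its old load exceeded $1-2\eta$, then it shares no triple of positive weight with a point of $B$. Its load is therefore unchanged, and is at most $1-\eta$. Otherwise its new load is at most $(1-2\eta)/(1-\eta)\le1-\eta$. So the new weights form the required weighting. ∎

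## 4. Rounding without loss

In this section we prove Theorem 5. We use the following standard form of Freedman's inequality [6].

> Let $X_0,\dots,X_{m-1}$ be martingale differences with $|X_j|\le b$. Suppose the sum of their conditional variances is always at most $V$. Then, for $y>0$,
> $$\Pr\Big(\Big|\sum_jX_j\Big|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2V+2by/3}\Big).$$

We also use the elementary inequality
$$\Big|\prod_j u_j-\prod_j v_j\Big|\le\sum_j|u_j-v_j|\qquad(u_j,v_j\in[0,1]).\tag{6}$$

Delete all triples of weight zero. Call the points of $B$, and the triples containing them, *special*. Call all other points and triples *ordinary*. Then
$$|x|=|B|+\sum_{e\text{ ordinary}}x_e\le N/3.\tag{7}$$
We construct a random matching $M$ with $\mathbb E|M|>|x|-1$. We may assume $|x|\ge1$. There are at most $N^2$ triples, so $\mu\ge N^{-2}$.

### 4.1 Parameters

Put
$$L=\log N,\qquad\sigma=40\sqrt{\mu L},\qquad h=N^{-6},\qquad I=\lceil3L/h\rceil.$$
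Then $\sigma\ge1/N$, $\eta\ge32\sigma L$ and $hI\le4L$. Since $12L\le N$, we also have $I\le N^7$ and $3Ih^2\le N^{-5}$.

For $0\le i\le I$, define
$$q_i=(1-h)^i,\qquad p_i=\eta+(1-\eta)q_i-4\sigma hi.$$
These are the intended survival probabilities of special and ordinary points, respectively. We have $p_0=q_0=1$ and $q_I\le N^{-3}$. Since $4\sigma hI\le\eta/2$ and $\eta/2\ge4\sigma$,
$$p_i\ge(1-\eta)q_i+4\sigma.\tag{8}$$
In particular, $q_i\le2p_i$ and $p_i\ge4\sigma\ge1/N$. For $i<I$, put
$$\rho_i=1-\frac{p_{i+1}}{p_i}=h\,\frac{(1-\eta)q_i+4\sigma}{p_i}.$$
By (8), $0<\rho_i\le h$.

### 4.2 The process

At time $0$ all points are *alive* and $M$ is empty. A triple is alive if all three of its points are alive. We track at most $2N$ families of triples. Each family $F$ has a *centre* and a function $\pi_F$, as follows.

| Centre | Family $F$ | $\pi_F(i)$ |
|---|---|---|
| special point $b$ | $F_b$: all triples through $b$ | $p_i^2$ |
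| ordinary point $z$ | $F_z^0$: the ordinary triples through $z$ | $p_i^2$ |
| ordinary point $z$ | $F_z^1$: the special triples through $z$ | $p_iq_i$ |

Let $x(F)\le1$ be the total weight of $F$. Let $Y_F(i)$ be the total weight of the triples of $F$ that are alive at time $i$. Call time $i$ *good* if
$$|Y_F(i)-x(F)\pi_F(i)|\le\sigma p_i\tag{9}$$
for every family $F$ whose centre is alive at time $i$. Time $0$ is good. By (8) and $x(F_z^1)\le 1-\eta$, at a good time every family satisfies
$$Y_F(i)\le2p_i^2.\tag{10}$$

Let $\tau$ be the first time in $\{0,\dots,I\}$ that is not good, with $\tau=\infty$ if there is none. The process stops at time $\min\{\tau,I\}$.

For $i<\min\{\tau,I\}$, step $i$ leads from time $i$ to time $i+1$. It performs at most one action. The possible actions are mutually exclusive, and have the following probabilities.

1. For each alive special triple $e$, with special point $b$: *select* $e$ with probability $hx_e/Y_{F_b}(i)$.
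2. For each alive ordinary triple $e$: *select* $e$ with probability $hq_ix_e/p_i^3$.
3. For each alive ordinary point $z$: *discard* $z$ with probability $\rho_i-\kappa_i(z)$, where $\kappa_i(z)$ is the total probability of selecting a triple through $z$.

With the remaining probability, nothing happens. A selected triple is added to $M$ and its three points die. A discarded point dies. Thus $M$ is always a matching.

We check that these probabilities are valid. Write $p=p_i$ and $q=q_i$. By (9), every alive special point $b$ has $Y_{F_b}(i)\ge p(p-\sigma)>0$. For an alive ordinary point $z$, put $\ell_0=x(F_z^0)$ and $\ell_1=x(F_z^1)$, so that $\ell_0+\ell_1\le1-\eta$. By (9),
$$\frac{\kappa_i(z)}h\le\frac{\ell_1q+\sigma}{p-\sigma}+\frac{q(\ell_0p+\sigma)}{p^2}\le\frac{\ell_1q+2\sigma}{p}+\frac{\ell_0q+2\sigma}{p}\le\frac{\rho_i}h.$$
The middle inequality uses $\ell_1q+\sigma\le p-\sigma$ and $q\le2p$, both of which follow from (8). So all the probabilities are nonnegative.

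By construction, the following holds conditionally on the past.

> **(∗)** In step $i$, each alive special point dies with probability exactly $h$, and each alive ordinary point dies with probability exactly $\rho_i$.

Every action kills a point, so the probabilities of all actions sum to at most $Nh\le1$. The process is therefore well defined.

### 4.3 The process rarely stops early

**Lemma 7.** $\Pr(\tau\le I)\le N^{-5}$.

*Proof.* Fix a family $F$ with centre $z$, and write $Y=Y_F$. Put $\theta_j=\rho_j+h$ if $F=F_z^1$, and $\theta_j=2\rho_j$ otherwise. For an alive triple $e\in F$, this is the sum of the death probabilities in step $j$ of the two points of $e\setminus\{z\}$. Note that $2\rho_j\le\theta_j\le2h$.

Suppose that $j<\min\{\tau,I\}$ and $z$ is alive at time $j$. Define
$$Z_j=\sum_{\substack{e\in F\\ e\text{ alive at time }j}}x_e\cdot\big|\{u\in e\setminus\{z\}:u\text{ dies in step }j\}\big|,\qquad\xi_j=\theta_jY(j)-Z_j.$$
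In all other cases, put $\xi_j=0$.

The pairs $e\setminus\{z\}$ are disjoint by linearity, and at most three points die in a step. Hence $0\le Z_j\le3\mu$. By (∗), the conditional expectation of $Z_j$ is $\theta_jY(j)$. So the $\xi_j$ are martingale differences with $|\xi_j|\le3\mu$. By (10), the conditional variance of $\xi_j$ is at most $6\mu\theta_jp_j^2$.

By linearity, the only action that kills both points of $e\setminus\{z\}$ is the selection of $e$ itself, and this also kills $z$. Consequently, if $j<\tau$ and $z$ is still alive at time $j+1$, then
$$Y(j+1)=Y(j)-Z_j=(1-\theta_j)Y(j)+\xi_j.$$

Fix $i$ with $1\le i\le I$. For $-1\le j<i$, define the deterministic numbers $g_j=\prod_{l=j+1}^{i-1}(1-\theta_l)\in[0,1]$. If $i\le\tau$ and $z$ is alive at time $i$, iterating the recurrence gives
$$Y(i)=g_{-1}\,x(F)+\sum_{j=0}^{i-1}g_j\xi_j.\tag{11}$$

Recall that $p_i=\prod_{j<i}(1-\rho_j)$ and $q_i=(1-h)^i$. So (6) gives
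$$|g_{-1}-\pi_F(i)|\le Ih^2\le N^{-5}\le\sigma p_i/2.\tag{12}$$

Next, $1-\theta_l\le(1-\rho_l)^2$. Thus, for $0\le j<i$,
$$g_j\le(p_i/p_{j+1})^2\le2(p_i/p_j)^2.$$
Also $g_j\theta_j=g_j-g_{j-1}$, so $\sum_{j=0}^{i-1}g_j\theta_j\le1$. The conditional variances of the terms $g_j\xi_j$ therefore sum to at most
$$\sum_{j=0}^{i-1}6\mu\,g_j^2\theta_jp_j^2\le12\mu p_i^2\sum_{j=0}^{i-1}g_j\theta_j\le12\mu p_i^2.$$
Freedman's inequality, together with $\sigma\le p_i$, gives
$$\Pr\Big(\Big|\sum_{j=0}^{i-1}g_j\xi_j\Big|\ge\frac{\sigma p_i}2\Big)\le2\exp\Big(-\frac{\sigma^2p_i^2/4}{24\mu p_i^2+\mu\sigma p_i}\Big)\le2\exp\Big(-\frac{\sigma^2}{100\mu}\Big)=2N^{-16}.$$

If $\tau=i$, then (9) fails at time $i$ for some family whose centre is alive. By (11) and (12), the event just bounded occurs for that family. A union bound over families and times gives
$$\Pr(\tau\le I)\le2N\cdot N^7\cdot2N^{-16}\le N^{-5}.\qquad∎$$

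### 4.4 The expected size of the matching

*Special points.* A special point $b$ can die only by being covered by $M$. By (∗), the probability that $\tau>I$ and $b$ is alive at time $I$ is at most $q_I$. Hence
$$\Pr(b\text{ is covered by }M)\ge1-N^{-3}-N^{-5}\ge1-3N^{-2}.\tag{13}$$

*Ordinary triples.* Fix an ordinary triple $e$. Let $u_i$ be the probability that $\tau>i$ and $e$ is alive at time $i$. Then $u_0=1$, and (∗) gives
$$u_{i+1}\ge(1-3\rho_i)u_i-\Pr(\tau=i+1).$$
Using Lemma 7, then (6), and then $p_i\ge1/N$, we get
$$u_i\ge\prod_{j<i}(1-3\rho_j)-N^{-5}\ge p_i^3-3Ih^2-N^{-5}\ge(1-2N^{-2})\,p_i^3.$$
Since $\sum_{i<I}hq_i=1-q_I$, it follows that
$$\Pr(e\in M)=\sum_{i<I}u_i\,\frac{hq_ix_e}{p_i^3}\ge(1-2N^{-2})(1-q_I)\,x_e\ge(1-3N^{-2})\,x_e.\tag{14}$$

Each special triple contains exactly one special point. Combining (7), (13) and (14), we obtain
$$\mathbb E|M|\ge(1-3N^{-2})\,|x|\ge|x|-\frac1N>|x|-1.$$
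So some outcome of the process is a matching of size greater than $|x|-1$. This proves Theorem 5 and completes the proof of Theorem 1. ∎

## 5. Concluding remark

Theorem 1 gives $f(\delta)/\delta\to2$, but it does not determine the order of $f(\delta)-2\delta$. It is natural to ask whether this difference is bounded. Applied to $K_{n,n}$, such a bound would imply that every Latin square of order $n$ has a partial transversal of size $n-O(1)$. That special case is already difficult, and follows from Montgomery's work on the Ryser–Brualdi–Stein conjecture [13].
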